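# An elementary proof that Gaussian kernels on Hilbert spaces are integrally strictly positive definite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guella proved that the Gaussian kernel on any real Hilbert space is integrally strictly positive definite, and deduced a characterization of the universal Schoenberg kernels. We give a short proof from two explicit limits and dominated convergence. It uses no Stone–Weierstrass theorem, no analytic continuation, and no uniqueness theorem for Fourier or Laplace transforms. The finite-dimensional case is not assumed.

## 1. The theorem and its earlier proofs

For a Hausdorff space $X$, let $M(X)$ be the space of finite complex Radon measures on $X$. These are the complex Borel measures whose total variation is inner regular with respect to compact sets. The *energy* of $\mu\in M(X)$ for a kernel $K$ is the iterated integral
$$
E_K(\mu)=\int\!\!\int K(x,y)\,d\mu(x)\,d\bar\mu(y).
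$$

The central result of Guella's paper is the following [5, Theorem 3.2].

**Theorem 1.** *Let $H$ be a real Hilbert space, not necessarily separable, and let $\sigma>0$. For every nonzero $\mu\in M(H)$,*
$$
\int\!\!\int e^{-\sigma\|x-y\|^2}\,d\mu(x)\,d\bar\mu(y)>0 .
$$

Section 2 proves this theorem. Section 3 deduces Guella's characterizations of the Schoenberg kernels $e^{-\gamma}$ in their full generality.

### Previous work

Christmann and Steinwart [3] proved universality on compact subsets of a separable Hilbert space, which is the case of compactly supported $\mu$. Bouafia [1, proof of Theorem 1] gives a short proof of that case by applying Stone–Weierstrass to the exponentials $e^{\langle x,y\rangle}$. That argument does not cover general measures, because the exponentials are unbounded.

Guella's proof of the general case expands the kernel in monomials in infinitely many variables. It extends the resulting moment identities to Gaussians of all widths by repeated power series expansion. It then proves and applies an $L^1$ Stone–Weierstrass theorem. Wynne and Duncan [7] proved that the Gaussian kernel distinguishes probability measures on a separable Hilbert space.

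The simplest earlier proof I know without a support restriction is that of Ziegel, Ginsbourger and Dümbgen [8, Theorem 3.1], stated for signed measures on separable spaces. They show that zero energy forces two positive measures to have the same moment generating function. They then project to $\mathbb R^d$, quote the uniqueness theorem for multivariate moment generating functions, and let $d\to\infty$.

The quoted uniqueness theorem carries the whole finite-dimensional case of Theorem 1. Its usual proof extends the moment generating function holomorphically, applies the identity theorem, and invokes uniqueness for characteristic functions. The last step in turn rests on Fourier inversion or trigonometric approximation.

### What is new

The new contribution is the proof of the Proposition in Section 2. It is about as long as the reduction to finite dimensions in [8], but it leaves no finite-dimensional theorem to be proved.

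The idea is to study the functions by which one can multiply a counterexample and still have a measure that annihilates every Gaussian. These functions automatically form an algebra. The elementary limit
$$
\bigl(2-\cosh(u/\sqrt n)\bigr)^n\longrightarrow e^{-u^2/2}
$$
puts the Gaussians in this algebra, and a second limit puts the indicators of balls in it.

Several ingredients have precedents. Passing to narrower Gaussians is also part of Guella's strategy. Calcaterra and Boldt [2] use finite differences of Gaussian translates on the line, together with the completeness of the Hermite functions. The double exponential in Step 2 is the device behind Phragmén's inversion formula [6], and the closing $\sigma$-algebra argument is standard. The passage from the Proposition to Theorem 1 is the usual feature map argument, and Section 3 follows Guella's reduction.

## 2. The proof

Write $g_y(x)=e^{-\|x-y\|^2}$.

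**Proposition.** *Let $H$ be a separable real Hilbert space. If a finite complex Borel measure $\mu$ on $H$ satisfies $\int g_y\,d\mu=0$ for all $y\in H$, then $\mu=0$.*

**Proof.** Let $N$ be the vector space of all such measures, and put
$$
A=\{f:H\to\mathbb R\ \text{ bounded and Borel}\ :\ f\mu\in N\text{ for every }\mu\in N\}.
$$
Then $A$ is an algebra containing the constants. By dominated convergence, it is closed under pointwise limits of uniformly bounded sequences. Hence $f\in A$ implies $e^f\in A$, and the sets $B$ with $\mathbf 1_B\in A$ form a $\sigma$-algebra.

*Step 1: $A$ contains every $g_b$.* Let $\mu\in N$ and $b,y\in H$. Let $a$ be a unit vector, and put
$$
u(x)=\langle x-b,a\rangle,\qquad p_n=\bigl(2-\cosh(u/\sqrt n)\bigr)^n .
$$
For real $t$, completing the square shows that $e^{tu}g_y$ is a constant multiple of $g_{y+ta/2}$. Since $p_n$ is a finite linear combination of functions $e^{tu}$, we get $\int p_n\,g_y\,d\mu=0$.

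Pointwise, $p_n=\bigl(1-\frac{u^2}{2n}+O(n^{-2})\bigr)^n\to e^{-u^2/2}$. Moreover $|2-\cosh s|\le\cosh s\le e^{s^2/2}$ for real $s$, so
$$
|p_n(x)|\,g_y(x)\le e^{\|x-b\|^2/2-\|x-y\|^2}\le e^{\|y-b\|^2}.
$$
Dominated convergence gives $\int e^{-u^2/2}g_y\,d\mu=0$. Thus $e^{-u^2/2}$ lies in $A$, and so does its square. Taking the product over an orthonormal basis $(a_k)$,
$$
g_b=\prod_k e^{-\langle\,\cdot\,-b,\;a_k\rangle^2}\in A .
$$

*Step 2: $A$ contains the indicator of every Borel set.* For $b\in H$ and $r>0$, the functions
$$
1-\exp\!\bigl(-n\,(e^{r^2}g_b)^n\bigr)
$$
lie in $A$ and take values in $[0,1]$. They tend to $1$ where $e^{r^2}g_b\ge1$ and to $0$ elsewhere. So $A$ contains the indicator of the closed ball $\{x:\|x-b\|\le r\}$. Since $H$ is separable, these balls generate the Borel $\sigma$-algebra.

Consequently, for $\mu\in N$ we have $\int_B g_0\,d\mu=0$ for every Borel set $B$. Since $g_0>0$, it follows that $\mu=0$. ∎

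**Proof of Theorem 1.** Rescale the inner product so that $\sigma=1$. A finite Radon measure is concentrated on a countable union of compact sets. Replacing $H$ by the closed span of that union, we may assume that $H$ is separable.

In the complexification of the Hilbert sum $\bigoplus_{n\ge0}H^{\otimes n}$, put
$$
\Phi(x)=e^{-\|x\|^2}\Bigl(\sqrt{2^n/n!}\;x^{\otimes n}\Bigr)_{n\ge0}.
$$
The exponential series gives $\langle\Phi(x),\Phi(y)\rangle=g_y(x)$. In particular, $\Phi$ is continuous and $\|\Phi(x)\|=1$. The vector $v=\int\Phi\,d\mu$ therefore exists, and
$$
\langle v,\Phi(y)\rangle=\int g_y\,d\mu,\qquad
\|v\|^2=\int\!\!\int e^{-\|x-y\|^2}\,d\mu(x)\,d\bar\mu(y).
$$
If $\mu\ne0$, the first identity and the Proposition give $v\neq0$. The second identity then gives the theorem. ∎

## 3. Schoenberg kernels and universality

Let $K$ be a continuous positive definite kernel on a Hausdorff space $X$, and let $\mathcal H_K$ be its reproducing kernel Hilbert space. Continuity of $K$ implies $\mathcal H_K\subset C(X)$. As in [5], $K$ is called:

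- *strictly positive definite* (SPD) if $E_K(\lambda)>0$ for every nonzero finitely supported $\lambda$;
- *integrally strictly positive definite* (ISPD) if $K$ is bounded and $E_K(\lambda)>0$ for every nonzero $\lambda\in M(X)$;
- *universal* if the restrictions of the functions in $\mathcal H_K$ are dense in $C(S)$ for every compact $S\subset X$;
- *$C_0$-universal*, for locally compact $X$, if $\mathcal H_K$ is a dense subspace of $C_0(X)$.

A symmetric kernel $\gamma:X\times X\to\mathbb R$ is *conditionally negative definite* if $\sum_{i,j} c_ic_j\gamma(x_i,x_j)\le0$ whenever the real numbers $c_i$ sum to zero. It is *metrizable* if, in addition, $2\gamma(x,y)>\gamma(x,x)+\gamma(y,y)$ for all $x\neq y$.

**Theorem 2** ([5, Theorems 4.1, 4.2 and 4.4]). *Let $\gamma$ be a continuous conditionally negative definite kernel on a nonempty Hausdorff space $X$, and let $K=e^{-\gamma}$.*

1. *$K$ is SPD if and only if it is universal, if and only if $\gamma$ is metrizable.*
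2. *$K$ is ISPD if and only if $\gamma$ is metrizable and $\inf_x\gamma(x,x)>-\infty$.*
3. *If $X$ is locally compact, $K$ is $C_0$-universal if and only if $\gamma$ is metrizable and $\mathcal H_K\subset C_0(X)$.*

**Proof.** We use Schoenberg's classical embedding. Fix $o\in X$. The kernel
$$
\tfrac12\bigl[\gamma(x,o)+\gamma(y,o)-\gamma(x,y)-\gamma(o,o)\bigr]
$$
is positive definite: in the defining inequality for $\gamma$, adjoin the point $o$ with coefficient $-\sum c_i$. It therefore equals $\langle h(x),h(y)\rangle$ for some map $h$ from $X$ into a real Hilbert space $H$. Expanding,
$$
\|h(x)-h(y)\|^2=\gamma(x,y)-\tfrac12\gamma(x,x)-\tfrac12\gamma(y,y).
$$
Thus $h$ is continuous, and it is injective exactly when $\gamma$ is metrizable. With $w(x)=e^{-\gamma(x,x)/2}$,
$$
K(x,y)=w(x)\,e^{-\|h(x)-h(y)\|^2}\,w(y). \tag{1}
$$
So $K$ is positive definite. It is bounded exactly when $w$ is bounded, that is, when $\inf_x\gamma(x,x)>-\infty$.

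*Necessity.* Suppose $h(a)=h(b)$ with $a\ne b$. By (1), $K(\cdot,a)/w(a)=K(\cdot,b)/w(b)$. Hence $\delta_a/w(a)-\delta_b/w(b)$ has zero energy and annihilates $\mathcal H_K$. This rules out all four properties. The remaining conditions in parts 2 and 3 are required by the definitions.

*Sufficiency.* Let $h$ be injective. We claim that
$$
E_K(\lambda)>0\quad\text{whenever }0\ne\lambda\in M(X)\text{ and }\int w\,d|\lambda|<\infty. \tag{2}
$$
Indeed, $w\lambda$ is a nonzero Radon measure, so $(w\lambda)(S)\neq0$ for some compact set $S$. Its image $\mu$ under the continuous map $h$ is Radon, and injectivity gives $\mu(h(S))=(w\lambda)(S)\neq0$. By (1), $E_K(\lambda)$ is the Gaussian energy of $\mu$, which is positive by Theorem 1.

Statement (2) shows that $K$ is SPD, and that it is ISPD when $w$ is bounded.

Suppose density fails in $C(S)$ for some compact $S$. The Hahn–Banach and Riesz representation theorems give a nonzero $\lambda\in M(S)$ with $\int K(x,y)\,d\lambda(x)=0$ for every $y$. Then $E_K(\lambda)=0$. This contradicts (2), because $w$ is bounded on $S$. So $K$ is universal.

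Finally, suppose $\mathcal H_K\subset C_0(X)$. Every $f\in\mathcal H_K$ is then bounded, so $w(x)=\|K(\cdot,x)\|_{\mathcal H_K}$ is bounded by the uniform boundedness principle. The preceding duality argument now applies to $C_0(X)$ and gives $C_0$-universality. ∎

Taking $\gamma(x,y)=\sigma\|x-y\|^2$ on a subset of a Hilbert space gives [5, Theorems 3.1 and 3.4]. On a real hyperbolic space with distance $d$, the kernel $\log\cosh d$ is conditionally negative definite [4]. It vanishes exactly on the diagonal, so part 2 shows that $(\cosh d)^{-r}$ is ISPD for every $r>0$. This is [5, Theorem 6.1].
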